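\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}

\title{$Q$-systems, Principal Minors and Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di Francesco and Kedem solved the $A_r$ $Q$-system, with initial data along an
arbitrary Motzkin path, in terms of weighted paths, and related their solution
to a totally non-negative matrix $P_\bm$. We give a short proof of these
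results. We first check, by one application of the Desnanot--Jacobi identity,
that the leading principal minors of the powers of $P_\bm$ obey the
$Q$-system. Laurent positivity follows at once. We then read off the path
formulas from the entries of the factors of $P_\bm$.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

The iterates of a rational recursion relation are usually complicated functions
of the initial data. Some discrete integrable systems behave much better: their
solutions are Laurent polynomials whose coefficients count combinatorial
objects. The $Q$-systems, which arose in the work of Kirillov and Reshetikhin
on representations of Yangians~\cite{KR}, are of this kind. In type $A_r$,
after a change of signs, the system reads
\begin{equation}\label{qsys}
R_{\al,n+1}R_{\al,n-1}=R_{\al,n}^2+R_{\al+1,n}R_{\al-1,n},
\qquad R_{0,n}=R_{r+1,n}=1,
\end{equation}
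where $\al\in I_r=\{1,\dots,r\}$ and $n\in\Z$. Kedem~\cite{Ke} identified these
relations with mutations in a cluster algebra~\cite{FZI}. The natural sets of
initial data are clusters $\bx_\bm$ indexed by Motzkin paths~$\bm$.

Di Francesco and Kedem solved the system for every such set
\cite{DFKheaps,DFK}. The main result of~\cite{DFK}, Theorem~5.2 there, says that
$R_{1,m_1+n}/R_{1,m_1}$ is the partition function for closed paths with $n$ down
steps on a graph $\Gamma_\bm$, whose weights are Laurent monomials in $\bx_\bm$.
The other $R_{\al,n}$ count strongly non-intersecting paths (Theorem~5.3), and
all are Laurent polynomials in $\bx_\bm$ with non-negative integer coefficients
(Theorem~5.1). Moreover, $\Gamma_\bm$ may be traded for a graph with $r+1$
vertices (Theorem~6.1), and then for the network of a product $P_\bm$ of
elementary matrices (Theorem~7.1). The proof identifies the conserved quantities
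with hard particle partition functions, deduces a continued fraction for the
flat Motzkin path, and carries it to the other Motzkin paths by induction on
mutations. An extension of the Lindstr\"om--Gessel--Viennot involution treats
$\al>1$, and an inclusion-exclusion argument leads to $P_\bm$. See~\cite{DFrev}
for a later account of the method.

Other proofs of positivity are known. The closest to ours is that of Gekhtman,
Shapiro and Vainshtein~\cite{GSV}. They solve the inverse moment problem for a
matrix $X$ in a Coxeter double Bruhat cell. From this solution they find that
the Hankel determinants of the moments, which obey the $Q$-system, are monomial
multiples of leading principal minors of powers of $X$, and positivity follows
(Corollary~4.2 and Proposition~5.4 of the arXiv version). One may also specialize
the network solution of the $T$-system \cite{DFT,DFKT}, which rests on a matrix
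form of the mutations and on discrete Wronskians, or appeal to the general
positivity theorems for cluster algebras \cite{LS,GHKK}.

In this paper we start from $P_\bm$, and prove the formula
\begin{equation}\label{intro}
R_{\al,m_\al+n}=R_{\al,m_\al}\,\Delta_\al(P_\bm^n),\qquad \al\in I_r,\quad n\in\Z,
\end{equation}
by substituting it into \eqref{qsys}. Here $\Delta_\al$ is the leading principal
minor of size $\al$. Up to notation, the formula and its use for positivity are
due to~\cite{GSV}, and the matrix $P_\bm$ and the graphs are those of~\cite{DFK}.
Our contribution is the proof: the relation \eqref{qsys} is the Desnanot--Jacobi
identity for $P_\bm^n$ multiplied on each side by a part of $P_\bm$. This treats
all $\al$, $n$ and $\bm$ together, with no conserved quantities, mutations,
Hankel determinants or inverse problem. The idea of evaluating this identity
along initial segments of a word goes back to Fomin and Zelevinsky
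\cite[Theorem~1.17]{FZ}, and was used in \cite{YZ,GLS} to produce recursion
relations; the words there are in the Weyl group.

Section~\ref{minors} contains two lemmas on minors. In Section~\ref{solution} we
use them to prove \eqref{intro} and positivity. In Section~\ref{paths} we deduce
the main theorem of~\cite{DFK} in its original form (Theorem~\ref{paththm}
below), followed by Theorems~6.1, 7.1 and~5.3 of that paper. We take only
definitions from \cite{DFKheaps,DFK}. The results we quote are the
Desnanot--Jacobi identity, the Cauchy--Binet formula and, for statements about
families of paths, the ordinary Lindstr\"om--Gessel--Viennot formula.

\section{Principal minors}\label{minors}

\subsection{Elementary matrices}

We work with $(r+1)\times(r+1)$ matrices over a field, and denote the matrix
units by $\varepsilon_{i,j}$. Given non-zero parameters $\la_i,\nu_i$
$(i\in I_r)$, put $\la_0=\la_{r+1}=1$ and
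\[
f_i=I+\varepsilon_{i+1,i},\qquad e_i=I+\nu_i\,\varepsilon_{i,i+1},\qquad
D={\rm diag}\Big(\frac{\la_1}{\la_0},\frac{\la_2}{\la_1},\dots,
\frac{\la_{r+1}}{\la_r}\Big).
\]
All of these have determinant $1$. Let $\Delta_\beta(g)$ be the minor of $g$ on
the first $\beta$ rows and columns, with $\Delta_0=1$. Thus
$\Delta_\beta(D)=\la_\beta$.

The map $g\mapsto gf_i$ adds column $i+1$ to column $i$, and $g\mapsto e_ig$
adds $\nu_i$ times row $i+1$ to row $i$. Hence
\begin{equation}\label{invar}
\Delta_\beta(gf_i)=\Delta_\beta(e_ig)=\Delta_\beta(g)\qquad\text{if } i\neq\beta.
\end{equation}
Also, if $L$ is lower triangular and $U$ is upper triangular, then
\begin{equation}\label{triang}
\Delta_\beta(LgU)=\Delta_\beta(L)\,\Delta_\beta(g)\,\Delta_\beta(U).
\end{equation}

\subsection{The Desnanot--Jacobi identity}

For a square matrix $A$, with lower and upper indices denoting deleted rows and
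columns, the Desnanot--Jacobi identity is
\[
|A|\,|A_{i,i'}^{j,j'}|=|A_i^j|\,|A_{i'}^{j'}|-|A_i^{j'}|\,|A_{i'}^j|,
\qquad i<i',\quad j<j'.
\]
It governs the case excluded in \eqref{invar}.

\begin{lemma}\label{dj}
For any matrix $g$ and any $\al\in I_r$,
\[
\Delta_\al(e_\al gf_\al)\,\Delta_\al(g)-\Delta_\al(e_\al g)\,\Delta_\al(gf_\al)
=\nu_\al\,\Delta_{\al+1}(g)\,\Delta_{\al-1}(g).
\]
\end{lemma}

\begin{proof}
For $i,j\in\{0,1\}$, let $M_{ij}$ be the minor of $g$ on the rows
$1,\dots,\al-1,\al+i$ and the columns $1,\dots,\al-1,\al+j$. By linearity in the
last row and column, the left hand side is
\[
(M_{00}+M_{01}+\nu_\al M_{10}+\nu_\al M_{11})M_{00}
-(M_{00}+\nu_\al M_{10})(M_{00}+M_{01}),
\]
which equals $\nu_\al(M_{00}M_{11}-M_{01}M_{10})$. Now apply the
Desnanot--Jacobi identity to the last two rows and columns of the leading block
of $g$ of size $\al+1$.
\end{proof}

\subsection{Minors of powers}

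Let $F$ be the product of $f_1,\dots,f_r$ in some order, and $E$ the product of
$e_1,\dots,e_r$ in some order, each factor occurring once. Set
\[
P=FDE,\qquad \tau_{\beta,n}=\Delta_\beta(P^n),\qquad n\in\Z.
\]
Since $\Delta_\beta$ is sensitive to only one factor of $F$ and one factor of
$E$, a part of $F$ or $E$ acts either as a full extra power of $P$ or not at all.

\begin{lemma}\label{shift}
Let $F'$ be an initial segment of the product $F$, and $E'$ a final segment of
the product $E$. For $\beta\in I_r$, let $k\in\{0,1,2\}$ be the total number of
factors with index $\beta$ in $F'$ and $E'$. Then
\[
\Delta_\beta(E'P^nF')=\la_\beta^{-k}\,\tau_{\beta,n+k},\qquad n\in\Z.
\]
\end{lemma}

\begin{proof}
Let $g$ be any matrix. If $f_\beta$ is not in $F'$, then
$\Delta_\beta(gF')=\Delta_\beta(g)$ by \eqref{invar}. If it is, then it is not in
the rest of $F$, so \eqref{invar} and \eqref{triang} give
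$\Delta_\beta(gF')=\Delta_\beta(gF)=\la_\beta^{-1}\Delta_\beta(gP)$. In the same
way, $\Delta_\beta(E'g)$ equals $\Delta_\beta(g)$ if $e_\beta$ is not in $E'$, and
$\Delta_\beta(Eg)=\la_\beta^{-1}\Delta_\beta(Pg)$ if it is. Apply the two rules in
turn.
\end{proof}

\begin{example}
Let $r=1$ and $g=P^n$. The two lemmas give
$\la_1^{-2}(\tau_{1,n+2}\tau_{1,n}-\tau_{1,n+1}^2)=\nu_1$. With $\la_1=x_1/x_0$
and $\nu_1=x_1^{-2}$, the sequence $x_n=x_0\tau_{1,n}$ therefore solves the $A_1$
$Q$-system $x_{n+2}x_n=x_{n+1}^2+1$.
\end{example}

\section{Solution of the $A_r$ $Q$-system}\label{solution}

\subsection{Initial data}

A Motzkin path is a vector $\bm=(m_1,\dots,m_r)\in\Z^r$ with
$|m_{\al+1}-m_\al|\leq1$. We fix one, together with a solution $R$ of
\eqref{qsys} whose values are non-zero elements of a field (for instance, the
generic solution). The initial data attached to $\bm$ are
\[
\bx_\bm=(R_{\al,m_\al},R_{\al,m_\al+1})_{\al\in I_r}.
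\]
Any solution with the same initial data coincides with $R$. Indeed, for
$n\geq m_\al+1$ the relation \eqref{qsys} determines $R_{\al,n+1}$ from values
$R_{\beta,k}$ with $m_\beta\leq k\leq n$, and for $n\leq m_\al$ it determines
$R_{\al,n-1}$ from values $R_{\beta,k}$ with $n\leq k\leq m_\beta+1$.

\subsection{The matrix $P_\bm$}

We write $\beta\sim\al$ if $\al,\beta\in I_r$ and $|\al-\beta|=1$.

\begin{definition}\label{defP}
The matrix $P_\bm$ is the product $P=FDE$ with parameters
\begin{equation}\label{param}
\la_\al=\frac{R_{\al,m_\al+1}}{R_{\al,m_\al}},\qquad
\nu_\al=\frac{1}{R_{\al,m_\al+1}^2}\prod_{\beta\sim\al}
R_{\beta,m_\beta}\,\la_\beta^{1+m_\al-m_\beta},
\end{equation}
in which $f_i$ stands to the left of $f_{i+1}$ exactly when $m_i<m_{i+1}$, and
$e_i$ stands to the left of $e_{i+1}$ exactly when $m_i>m_{i+1}$.
\end{definition}

Such orders exist: add the factors one at a time at the left or right end. The
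rules determine $F$ and $E$, as factors with non-adjacent indices commute. The
parameters \eqref{param} are Laurent monomials in $\bx_\bm$.

For $\beta\sim\al$, let $k_{\al,\beta}$ be the number of true statements among
``$f_\beta$ is to the left of $f_\al$'' and ``$e_\beta$ is to the right of
$e_\al$''. There are three cases:
\[
\begin{array}{c|cc|cc}
m_{i+1}-m_i & \text{order in }F & \text{order in }E & k_{i,i+1} & k_{i+1,i}\\ \hline
1 & f_i,\ f_{i+1} & e_{i+1},\ e_i & 0 & 2\\
0 & f_{i+1},\ f_i & e_{i+1},\ e_i & 1 & 1\\
-1 & f_{i+1},\ f_i & e_i,\ e_{i+1} & 2 & 0
\end{array}
\]
In each of them,
\begin{equation}\label{count}
k_{\al,\beta}=1+m_\al-m_\beta.
\end{equation}

\subsection{$Q$-system solutions as principal minors}

\begin{theorem}\label{minorthm}
For every Motzkin path $\bm$, all $\al\in I_r$ and all $n\in\Z$,
\[
R_{\al,m_\al+n}=R_{\al,m_\al}\,\Delta_\al(P_\bm^n).
\]
\end{theorem}

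\begin{proof}
Define $S_{\al,m_\al+n}=R_{\al,m_\al}\tau_{\al,n}$ and $S_{0,n}=S_{r+1,n}=1$.
Since $\tau_{\al,0}=1$ and $\tau_{\al,1}=\la_\al$, the array $S$ has initial data
$\bx_\bm$. It remains to show that it satisfies \eqref{qsys}.

Fix $\al$ and $n$. Write $F=F'f_\al F''$ and $E=E''e_\al E'$, and apply
Lemma~\ref{dj} to
\[
g=E'P^nF'.
\]
We have $\Delta_0(g)=\Delta_{r+1}(g)=1$, and every other minor that occurs is
evaluated by Lemma~\ref{shift}. The result is
\[
\la_\al^{-2}\big(\tau_{\al,n+2}\,\tau_{\al,n}-\tau_{\al,n+1}^2\big)
=\nu_\al\prod_{\beta\sim\al}\la_\beta^{-k_{\al,\beta}}\,\tau_{\beta,n+k_{\al,\beta}}.
\]
Multiply by $R_{\al,m_\al+1}^2$ and use \eqref{param} and \eqref{count}. With
$N=m_\al+n+1$, we obtain
\[
S_{\al,N+1}S_{\al,N-1}-S_{\al,N}^2
=\prod_{\beta\sim\al}R_{\beta,m_\beta}\,\tau_{\beta,N-m_\beta}
=S_{\al+1,N}S_{\al-1,N}.\qedhere
\]
\end{proof}

\begin{example}\label{ex01}
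Let $r=2$, $\bm=(0,1)$ and $(R_{1,0},R_{1,1},R_{2,1},R_{2,2})=(a,b,c,d)$. Then
\[
P=f_1f_2\,D\,e_2e_1=\begin{pmatrix}
\frac ba & \frac{c}{ab} & 0\\[3pt]
\frac ba & \frac{c}{ab}+\frac{ad}{bc} & \frac{b}{cd}\\[3pt]
0 & \frac{ad}{bc} & \frac{b}{cd}+\frac cd
\end{pmatrix}.
\]
We find $R_{1,2}=a\,(P^2)_{1,1}=(b^2+c)/a$ and
$R_{2,0}=c\,\Delta_2(P^{-1})=c\,P_{3,3}=(c^2+b)/d$, as required by \eqref{qsys}.
\end{example}

\subsection{Positivity}

\begin{theorem}[{\cite[Theorem~5.1]{DFK}}]\label{posthm}
For every Motzkin path $\bm$, each $R_{\al,n}$ $(\al\in I_r,\ n\in\Z)$ is a
Laurent polynomial in $\bx_\bm$ with non-negative integer coefficients.
\end{theorem}

\begin{proof}
Each minor of $f_i$, $e_i$ or $D^{\pm1}$ is either $0$ or a Laurent monomial in
$\bx_\bm$ with coefficient $1$. By the Cauchy--Binet formula, a minor of $gh$ is a
sum of products of a minor of $g$ and a minor of $h$. So all minors of any
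product of these matrices have the required form. This applies to $P^n$ for
$n\geq0$.

For negative powers we use the classical conjugation by
$J={\rm diag}(1,-1,1,\dots)$. As $Jf_i^{-1}J=f_i$ and $Je_i^{-1}J=e_i$, the matrix
$JP^{-n}J$ is again such a product, and it has the same principal minors as
$P^{-n}$. We conclude by Theorem~\ref{minorthm}.
\end{proof}

\section{Path formulations}\label{paths}

\subsection{Matrix elements and weights}

Call an index $i\in\{2,\dots,r\}$ an \emph{ascent} if $m_{i-1}<m_i$, and a
\emph{descent} if $m_{i-1}>m_i$. We also count $1$ and $r+1$ as ascents. Put
\[
B=DE,\qquad y_{2i-1}=\la_i/\la_{i-1},\qquad y_{2i}=y_{2i-1}\nu_i .
\]
When $F$ is expanded, the only term that can contribute to the entry $(j,i)$,
$j>i$, is $\varepsilon_{j,j-1}\cdots\varepsilon_{i+1,i}$, and it occurs exactly
when $f_{j-1},\dots,f_i$ appear in this order. The same reasoning applies to
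$F^{-1}$ and $E$. Thus the non-zero entries of the three triangular matrices are,
with $i\leq j$,
\begin{alignat}{2}
F_{j,i}&=1 &&\text{if no $k$ with $i<k<j$ is an ascent},\label{Fent}\\
(F^{-1})_{j,i}&=(-1)^{j-i} &&\text{if every $k$ with $i<k<j$ is an ascent},\label{Finv}\\
B_{i,j}&=y_{2i-1}\nu_i\cdots\nu_{j-1}\qquad
&&\text{if every $k$ with $i<k<j$ is a descent}.\label{Bent}
\end{alignat}

The $y_i$ are the skeleton weights of \cite[Section~5.2.2]{DFK}. For odd indices
the definitions are the same. For even indices, with $m_0=m_1$ and $m_{r+1}=m_r$,
equation \eqref{param} gives
\[
y_{2\al}=\frac{\big(R_{\al+1,m_{\al+1}}\la_{\al+1}^{1+m_\al-m_{\al+1}}\big)
\big(R_{\al-1,m_{\al-1}}\la_{\al-1}^{m_\al-m_{\al-1}}\big)}
{R_{\al,m_\al}R_{\al,m_\al+1}}.
\]
The first bracket is $R_{\al+1,m_\al+1}$ unless $\al+1$ is a descent, and the
second is $R_{\al-1,m_\al}$ unless $\al$ is a descent. These two exceptions
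produce the two correction factors in the formula of~\cite{DFK}. It follows that
$P_\bm$ is the matrix so named in \cite[Section~7]{DFK}.

\subsection{The graph $\Gamma_\bm$}

\begin{definition}\label{defG}
The graph $\Gamma_\bm$ has vertices $p_i,q_i$ $(1\leq i\leq r+1)$ and root $p_1$.
Let $u_i=q_i$ if $i$ is an ascent, and $u_i=p_i$ otherwise. The \emph{up} edges
are $p_i\to q_i$ and $u_i\to p_{i+1}$, with weight $1$. The \emph{down} edges are
$q_i\to p_i$, with weight $tB_{i,i}$, and $p_j\to u_i$ for $i<j$ and
$B_{i,j}\neq0$, with weight $tB_{i,j}$.
\end{definition}

This is the graph of \cite[Section~5.2]{DFK}, with its vertices listed from bottom
to top as $p_1,q_1,p_2,q_2,\dots$; in particular $p_1$ and $q_1$ are called $0$
and $1$ there. The skeleton edges numbered $2i-1$ and $2i$ are $q_i\to p_i$ and
$p_{i+1}\to u_i$. A maximal descending segment $m_a>\dots>m_b$ gives the piece on
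the vertices $p_i,q_i$, $a\leq i\leq b+1$, whose long edges have the weights
$B_{i,j}=\prod_{i\leq k<j}y_{2k}\big/\prod_{i<k<j}y_{2k-1}$. This piece is glued to
the previous one along $\{p_a,q_a\}$, and the two ways of gluing are the two
possible values of $u_a$.

\subsection{$Q$-system solutions as paths}

Let $z(\xi)$ be the sum of the weights of all paths from the root to the vertex
$\xi$. It is a formal power series in $t$, because the up edges form a tree. Write
$z(p_1)=\sum_n t^n\cZ_{0,0}^{\Gamma_\bm}(n)$, so that $\cZ_{0,0}^{\Gamma_\bm}(n)$
is the partition function for paths from the root to itself with $n$ down steps.
We can now prove the main theorem of~\cite{DFK}.

\begin{theorem}[{\cite[Theorem~5.2]{DFK}}]\label{paththm}
For every Motzkin path $\bm$ and all $n\geq0$,
\[
R_{1,m_1+n}=R_{1,m_1}\,\cZ_{0,0}^{\Gamma_\bm}(n).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{minorthm}, we must show that $z(p_1)=\big((I-tP)^{-1}\big)_{1,1}$.
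Put $s_i=t\sum_{j>i}B_{i,j}z(p_j)$, and let $z(u_0)=1$ account for the empty path.
Sorting paths by their last step gives
\[
\begin{array}{lll}
z(p_i)=z(u_{i-1})+tB_{i,i}\,z(q_i), & z(q_i)=z(p_i)+s_i & \text{if $i$ is an ascent},\\[3pt]
z(p_i)=z(u_{i-1})+tB_{i,i}\,z(q_i)+s_i,\quad & z(q_i)=z(p_i) & \text{otherwise}.
\end{array}
\]
We rescale these equations. Let $\gamma_i$ be the product of $tB_{k,k}$ over the
ascents $k<i$, and set
\[
v_i=\gamma_i\,z(p_i),\qquad c_i=\gamma_{i+1}\,z(u_i),\qquad w=tBv.
\]
If $j>i$ and $B_{i,j}\neq0$, then $\gamma_j=\gamma_{i+1}$ by \eqref{Bent}. Hence
$w_i=\gamma_i\,tB_{i,i}\,z(p_i)+\gamma_{i+1}s_i$, which for an ascent is
$\gamma_{i+1}z(q_i)$. Multiplying the equation for $z(p_i)$ by $\gamma_i$, we find
\[
v_i=w_i+c_{i-1},\qquad\text{where}\quad c_0=1,\quad
c_i=\begin{cases} w_i & \text{if $i$ is an ascent},\\ v_i & \text{otherwise}.\end{cases}
\]
So $v_1=1+w_1$, and for $j>1$ we have $v_j=w_j+w_{j-1}+\dots+w_a$, where $a$ is the
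largest ascent smaller than $j$. By \eqref{Fent} this says that
\[
v=(1,0,\dots,0)^T+Fw=(1,0,\dots,0)^T+tPv.
\]
Since $v_1=z(p_1)$, the theorem follows.
\end{proof}

\subsection{The compactified transfer matrix}

The compactified graph $\Gamma'_\bm$ of \cite[Section~6]{DFK} is obtained by merging
$p_i$ and $q_i$ into one vertex $i$, and adding signed up edges that jump over
ascents. Explicitly, it has an edge $j\to i$ of weight $tB_{i,j}$ for $i\leq j$, and
an edge $i\to j$ of weight $(-1)^{j-i-1}$ whenever $i<j$ and every $k$ with $i<k<j$
is an ascent. Let $T_\bm$ and $T'_\bm$ be the transfer matrices of $\Gamma_\bm$ and
$\Gamma'_\bm$, the entry $(b,a)$ being the weight of $a\to b$.

\begin{theorem}[{\cite[Theorems~6.1 and~7.1]{DFK}}]\label{compthm}
We have $(I-T'_\bm)^{-1}=(I-tP_\bm)^{-1}F$. If $h$ is the smallest ascent greater
than $1$, then
\[
\big((I-T_\bm)^{-1}\big)_{q_1,q_1}
=\sum_{n\geq0}t^n\,\frac{R_{1,m_1+n+1}}{R_{1,m_1+1}}
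=\big((I-T'_\bm)^{-1}\big)_{1,1}
=\sum_{j=1}^{h}\big((I-tP_\bm)^{-1}\big)_{1,j}.
\]
\end{theorem}

\begin{proof}
By \eqref{Finv}, $T'_\bm=I-F^{-1}+tB$. Thus $I-T'_\bm=F^{-1}(I-tP)$, which gives the
matrix identity. A non-empty closed path at the root of $\Gamma_\bm$ begins with
$p_1\to q_1$ and ends with $q_1\to p_1$, so
$z(p_1)=1+t\la_1\big((I-T_\bm)^{-1}\big)_{q_1,q_1}$, and the first equality follows
from Theorem~\ref{paththm}. The second holds because
$(P^nF)_{1,1}=\la_1^{-1}\tau_{1,n+1}=R_{1,m_1+n+1}/R_{1,m_1+1}$, by
Lemma~\ref{shift} and Theorem~\ref{minorthm}. The third is read off from the first
column of $F$ in \eqref{Fent}.
\end{proof}

\begin{remark}
The range of $j$ printed in \cite[Theorem~7.1]{DFK} is the support of the first
column of $F^{-1}$ rather than of $F$, and should be replaced by the one above. In
Example~\ref{ex01} it would include $j=3$, which adds a spurious term $t^2y_2y_4$.
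\end{remark}

\subsection{Strongly non-intersecting paths}

These families were introduced to prove positivity for $\al>1$, which we have
already obtained. For completeness we recover their partition function too. We use
the ordinary Lindstr\"om--Gessel--Viennot formula \cite{Li,GV}: in a finite acyclic
weighted graph, the determinant of the partition functions for paths from the $i$-th
source to the $j$-th sink is the sum of the weights of the vertex-disjoint families
joining the sources to the sinks, each taken with the sign of its permutation.

The vertices $p_i$ and $u_i$ form a chain, along which we number them by their height
$0,1,2,\dots$. The remaining $q_i$ are leaves, and we regard a visit
$p_i\to q_i\to p_i$ to a leaf as a single down step from $p_i$ to $u_i=p_i$. We draw a
path with coordinates $(\theta,a)$, where $a$ is the height and the time $\theta$
increases by one at each down step. (The abscissa in~\cite{DFK} is $2\theta+a$.)
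Consider two simultaneous down steps $a\to b$ and $a'\to b'$ with $a>a'$. They
\emph{cross} if $b<b'$. They are \emph{too close} if $b>b'$ and both $a\to b'$ and
$a'\to b$ are down steps, so that exchanging their ends produces a crossing. A family
is \emph{strongly non-intersecting} if its paths share no vertex, and no two of its
steps cross or are too close.

\begin{theorem}[{\cite[Theorem~5.3]{DFK}}]\label{strong}
For $\al\in I_r$ and $n\geq\al-1$, the ratio $R_{\al,m_1+n}/R_{1,m_1}^\al$ is the
partition function, at $t=1$, for strongly non-intersecting families of $\al$ paths,
the $i$-th going from $(i-1,0)$ to $(n+\al-i,0)$.
\end{theorem}

The condition on $n$ is printed in~\cite{DFK} as $n+m_1\geq\al-1$. The form above is
the one needed for the last path not to end before it starts.

\begin{proof}
By the Desnanot--Jacobi identity, the determinants
$\det(R_{1,n+\al+1-i-j})_{1\leq i,j\leq\al}$ obey the recursion in \eqref{qsys}. They
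equal $R_{\al,n}$ for $\al=0,1$, hence for all $\al\in I_r$. By
Theorem~\ref{paththm}, our ratio is therefore the determinant of the partition
functions for paths from $(i-1,0)$ to $(n+\al-j,0)$.

Between any two consecutive times, add a vertex $o_k$ for each descent $k$. Lead each
down step $p_j\to u_i$ through those $o_k$ with $j\geq k\geq i$, in decreasing order.
Give an edge of such a route a factor $\nu_k$ if the index drops along it from $k+1$
to $k$, and a factor $y_{2i-1}$ if it arrives at $u_i$. By \eqref{Bent}, the routes in
the new graph correspond bijectively to the old steps, with the same weights.

Take simultaneous down steps $a\to b$ and $a'\to b'$ with $a>a'$ and $b\neq b'$. If
they meet at some $o_k$, their ends can be exchanged there, so they cross or are too
close. Conversely, suppose they cross or are too close. Then $b\leq a'<a$, and some
step from height $a$ jumps over height $a'$. The vertex at height $a'$ is therefore
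$p_k$ for a descent $k$, and both steps pass through $o_k$.

So the vertex-disjoint families in the new graph are the strongly non-intersecting
ones. They are drawn as disjoint curves in the half-plane $a\geq0$, which forces the
identity permutation. The Lindstr\"om--Gessel--Viennot formula completes the proof.
\end{proof}

\section{Conclusion}

We have obtained the path and network solutions of the $A_r$ $Q$-system, and their
positivity, from Lemmas~\ref{dj} and~\ref{shift}. The argument also explains why
Motzkin paths are matched with pairs of Coxeter elements. By \eqref{count}, the three
possible steps of a Motzkin path are the three possible values of the time shift $k$
in Lemma~\ref{shift}.

The properties of minors used in Section~\ref{minors} have counterparts for the
generalized minors of a semisimple group~\cite{FZ}. One may therefore expect the same
computation to solve the $Q$-systems that Williams~\cite{W} attached to Coxeter double
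Bruhat cells of other types. Positivity would then require a substitute for the
Cauchy--Binet argument, and we have not pursued this here.

\end{document}
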